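\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bbm}

\newcommand{\unit}{\mathbbm{1}}
\newcommand{\twocomp}{{}^{\wedge}_2}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\kw}{\mathrm{kw}}
\newcommand{\HW}{\mathrm{HW}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sh}{\langle 1\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}

\theoremstyle{definition}
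\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}

\title{Products and Toda brackets in the eta-inverted sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the associative ring spectrum whose homotopy groups are the
two-complete $\eta$-inverted motivic stable stems, over every field of
characteristic different from $2$ and virtual cohomological dimension at
most $3$. It is an explicit differential graded algebra over the Witt ring.
This gives all Toda brackets over $\bbQ$ and over every other number field.
The bound $3$ is optimal: there are two fields of cohomological dimension
$4$ with isomorphic Witt rings for which the ring spectra are inequivalent.
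The ring of homotopy groups is determined with no assumption on the
cohomological dimension.
\end{abstract}

\section{Introduction}

The ring $\pi_{**}(\unit\twocomp)[\eta^{-1}]$, obtained from the
two-complete motivic stable stems by inverting the Hopf map, was first
calculated over $\bbC$ by Guillou and Isaksen \cite{GI} and Andrews and
Miller \cite{AM}. The calculation over $\bbR$, together with some Toda
brackets, followed in \cite{GIR}. Wilson \cite{Wilson} calculated the ring
over $\bbQ$ and over fields with $\cd_2\leq 2$. Ormsby and R\"ondigs
\cite{OR} found the uncompleted ring over fields of finite cohomological
dimension in which $-1$ is a sum of four squares. Bachmann and Hopkins
\cite{BH} then resolved the $2$-local $\eta$-inverted sphere by connective
Witt theory, and so found its homotopy groups over every field of
characteristic different from $2$. In all of these calculations the answer
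depends only on the Witt ring.

We ask whether the same is true of the whole associative structure,
including Toda brackets of every length, and we find the exact range of
cohomological dimensions in which it is. Throughout, $F$ is a field of
characteristic different from $2$ and $\vcd_2(F)=\cd_2(F(\sqrt{-1}))$. Write
$R=R(F)$ and $\hat R=\hat R(F)$ for the spectra of global sections over $F$
of $\unit[\eta^{-1}]_{(2)}$ and $\unit\twocomp[\eta^{-1}]$. They are
$E_\infty$ rings, and the $\eta$-inverted Milnor-Witt $t$-stem of
\cite{Wilson} is $\pi_t(\hat R)[\eta^{\pm1}]$. Put $W=W(F)_{(2)}$, a local
ring with maximal ideal the fundamental ideal $I$, and let
$\hat W=\Ext(\bbZ/2^\infty,W)$ be its derived $2$-completion.

\begin{definition}
For a commutative $\bbZ_{(2)}$-algebra $S$, let $D(S)$ be the differential
graded $S$-algebra
\[
 D(S)=S\langle\beta,\eps\rangle/(\eps^2,\ \beta\eps-9\eps\beta),\qquad
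 |\beta|=4,\quad |\eps|=3,\quad d\beta=8\eps .
\]
It has basis $1$, $\beta^n$ and $\eps_n=\eps\beta^{n-1}$ for $n\geq1$, and
$d(\beta^n)=(9^n-1)\eps_n$.
\end{definition}

This is a rescaled $q$-de Rham complex of the affine line at $q=9$. Our main
result, theorem \ref{thm:main}, gives equivalences of associative ring
spectra
\[
 R(F)\simeq D(W)\quad\text{and}\quad \hat R(F)\simeq D(\hat W)
 \qquad\text{whenever }\vcd_2(F)\leq3 .
\]
Every Toda bracket is therefore a Massey product in $D$. The hypothesis
holds for all the fields treated in \cite{Wilson}, for all global fields,
for function fields of curves over number fields and $p$-adic fields, and
for function fields of real or complex threefolds.

On homotopy rings these equivalences hold over every $F$ (theorem
\ref{thm:ring}); this is a short deduction from \cite{BH}. One might then
expect the hypothesis on $\vcd_2$ to be removable. Theorem \ref{thm:sharp}
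shows that it cannot even be relaxed by one. There are fields $F$ and $F'$
with
\[
 \cd_2(F)=\cd_2(F')=4,\qquad W(F)\cong W(F'),\qquad R(F)\not\simeq R(F').
\]
These fields are uncountable, and we do not know whether a finitely
generated example exists. We also make no claim about $E_\infty$ structures
or about characteristic $2$.

The method is to reduce both theorems to the question of whether $R\to W$
has a multiplicative section. We build such a section along the slice
filtration, using the slice $E_2$ page of \cite{OR} and correcting the
previous stage at each step, as in Bousfield's obstruction theory
\cite{Bousfield}. For the counterexample, we show that no section over
$\bbC((t))$ is compatible with the automorphism $t\mapsto -t$, and we encode
this failure in a single field.

The closest earlier result on ring spectra is that of Hebestreit, Land and
Nikolaus \cite{HLN}, who identify the $2$-local $L$-theory of $\bbR$ with a
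Laurent polynomial algebra. Like them, we use the description of
$\bbZ_{(2)}$ as a Thom spectrum. Lemma \ref{lem:space} adapts a construction
of Wiegand and Aoki \cite{Aoki}, and lemma \ref{lem:field} uses a tower of
function fields in the manner of Merkurjev.

We regard rings and differential graded algebras as ring spectra, and ``ring
spectrum'' means $E_1$ ring. Tensor products and limits are derived. We
write $k^M_*$ for mod $2$ Milnor $K$-theory and $\rho=[-1]$, and we use the
Milnor conjectures freely. For a motivic spectrum $E$ over the prime field,
$E(F)$ is its spectrum of sections. This is defined for any filtered colimit
of finite products of fields, and it preserves those colimits and products.
We write $C(X,-)$ for locally constant functions and $C_c(X,-)$ for those of
compact support.

\section{The ring structure over an arbitrary field}

Let $\kw$ be $2$-local connective Witt theory and put $\ell=\kw(F)$, so that
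$\pi_*\ell=W[\beta]$ with $|\beta|=4$. Bachmann and Hopkins construct an
$E_\infty$ automorphism $\psi$ of $\kw$ with $\psi(\beta)=9\beta$ and a
fiber sequence \cite[Theorem 1.1]{BH}
\begin{equation}\label{eq:BH}
 \unit[\eta^{-1}]_{(2)}\to\kw\xrightarrow{\varphi}\Sigma^4\kw,
 \qquad \beta\varphi=\psi-1 .
\end{equation}
The fiber of $\beta:\Sigma^4\ell\to\ell$ is $\Sigma^{-1}W$. Hence the ring
map $R\to\ell^{h\psi}=\fib(\psi-1)$ is a connective cover.

\begin{lemma}\label{lem:complete}
The natural map $\hat R\to R\twocomp$ is an equivalence, and
$D(W)\to D(\hat W)$ is a $2$-completion.
\end{lemma}

\begin{proof}
We use three facts about the $2$-local sphere, collected in \cite[\S2]{ORO}.
Its slice completion is its $\eta$-completion, so $\unit/\eta$ is slice
complete. Its $q$th slice is $\bigoplus_i\Sigma^{i+q,q}H\Ext^{q-i,2q}$, with
coefficients in the Adams-Novikov $E_2$ page. For fixed $i$ and large $q$,
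multiplication by $\alpha_1$ on these groups is an isomorphism.

It follows that the connectivity of $s_q(\unit/\eta)$ tends to infinity with
$q$. A $q$-slice has no homotopy in weights $w>q$, so
$\pi_{t+w,w}(\unit/\eta)=0$ when $w$ is large in terms of $t$. Thus
$\pi_{t+w,w}\unit\to\pi_tR$ is an isomorphism for large $w$ (compare
\cite[Theorem 5.5]{ORO}). This persists after $2$-completion and gives the
first claim. The second holds because $\Hom(\bbZ/2^\infty,W)=0$, by the
Arason-Pfister theorem $\bigcap I^n=0$.
\end{proof}

\begin{theorem}\label{thm:ring}
For every $F$ there are natural ring isomorphisms $\pi_*R\cong H_*D(W)$ and
$\pi_*\hat R\cong H_*D(\hat W)$. Explicitly,
\[
 \pi_t\hat R\cong
 \begin{cases}
  \hat W & t=0\\
  (W/8n)\,\eps_n & t=4n-1>0\\
  \{a\in W\mid 8na=0\}\,\beta^n & t=4n>0\\
  0&\text{otherwise,}
 \end{cases}
\]
with products $a\beta^m\cdot b\beta^n=ab\beta^{m+n}$,
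$a\beta^m\cdot b\eps_n=ab\eps_{m+n}$ and $\eps_m\eps_n=0$.
\end{theorem}

\begin{proof}
The map $\psi-1$ multiplies $W\beta^n$ by $9^n-1$, which is $8n$ times a
unit of $\bbZ_{(2)}$. So the ring map $R\to\ell$ identifies $\pi_{4n}R$ with
its kernel, and the boundary map $\partial$ identifies $\pi_{4n-1}R$ with
its cokernel. Put $\eps_n=\partial(\beta^n)$. The second product formula
holds because $\partial$ is $\pi_*R$-linear, and the third holds for degree
reasons. The same formulas hold in $H_*D(W)$, since $9^ma=a$ whenever
$a\beta^m$ is a cycle. Each group in positive degree has finite exponent, so
the statement for $\hat R$ follows from lemma \ref{lem:complete}.
\end{proof}

A \emph{splitting} over $F$ is a map of ring spectra $W\to R$ that is an
isomorphism on $\pi_0$.

\begin{proposition}\label{prop:criterion}
There is an equivalence of ring spectra $R\simeq D(W)$ if and only if there
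is a splitting. In that case $\hat R\simeq D(\hat W)$ as well.
\end{proposition}

\begin{proof}
The inclusion $W\subset D(W)$ gives one direction. Conversely, suppose given
a splitting. The composite $W\to R\to\ell$ is $\psi$-invariant. Let $T$ be
the free ring spectrum on $S^4_{(2)}$, with the automorphism induced by the
map of degree $9$. The class $\beta$ defines an equivariant map $T\to\ell$.
Since $\ell$ and $\psi$ are $E_\infty$, the composite
$W\otimes T\to\ell\otimes\ell\to\ell$ is an equivariant map of ring spectra.
It is an isomorphism on homotopy groups. Thus $(\ell,\psi)$ is equivalent to
the graded ring $W[\beta]$ with the automorphism $\beta\mapsto9\beta$.

The usual path object presents the homotopy fixed points of the latter as
$W[\beta]\oplus zW[\beta]$, where $|z|=-1$, $z^2=0$, $az=z\psi(a)$ and
$da=z(\psi a-a)$. Its connective cover is $D(W)$, with $\eps=z\beta$. The
last claim follows from lemma \ref{lem:complete}.
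\end{proof}

\section{The slice filtration}

A filtered object is a tower $N^0\leftarrow N^1\leftarrow\cdots$. We call
$N^w$ its level $w$ and $N^0$ its underlying object. We write $N/N^n$ for
the filtered object with levels $N^{\min(w,n)}/N^n$. The shift $N\sh$ has
levels $N^{\max(w-1,0)}$, and the transition maps define a map $N\to N\sh$
which is the identity on underlying objects. For an unfiltered object $M$,
let $M(n)$ be $M$ in levels at most $n$ and zero above.

Let $X$ be the space of orderings of $F$. Let $\calO$ be the filtered
colimit of the \'etale $F$-algebras equipped with a continuous map from $X$
to their space of orderings, over $X$. This is the real closure of $F$ as a
ring. Its spectrum is $X$, its stalks are the real closures of $F$, and it
is zero when $F$ is not formally real.

Let $\HW$ be the zeroth truncation of $\kw$. The effective covers $f_n$ are
multiplicative \cite{GRSO}, so we have maps of filtered $E_\infty$ rings
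$A\to A'\to A''$, where
\[
 A^n=(f_n\unit[\eta^{-1}]_{(2)})(F),\qquad A'^n=(f_n\HW)(F),\qquad
 A''^n=\pi_0A'^n .
\]
Note that $A^0=R$. Let $G\to G'\to G''$ be the same objects for $\calO$ in
place of $F$, and let $f:A\to G$ be the natural map. We use two known
calculations.

\begin{itemize}
\item[(S1)] The $n$th slice of $\unit[\eta^{-1}]$ is
$\bigoplus_{i\geq0,\,i\neq1}\Sigma^{i+n,n}H\bbF_2$. The homology of
$(\pi_*\gr^\bullet A,d_1)$ at $\gr^n$ is
$k^M_n(F)\otimes\bbF_2[\beta,\eps]/\eps^2$. Both statements are compatible
with field extensions \cite[Theorems 2.3 and 2.6]{OR}.
\item[(S2)] The functors $f_n$ preserve connectivity in the homotopy
$t$-structure. We have $A''^n=I^n$, and the rank map
$f_n\HW\to\Sigma^{n,n}H\bbF_2$ induces an isomorphism on $\pi_i$ of sections
over fields for all $i>0$ \cite[Proposition 4 and Theorem 17]{Bachmann}.
\end{itemize}

In particular $\gr^0A$ does not change under field extension, and
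$\pi_0\gr^nA=k^M_n(F)$.

\begin{lemma}\label{lem:HW}
The following statements hold for $A$, and compatibly for $G$.
\begin{enumerate}
\item[(a)] The map $\gr^nA\to\gr^nA'$ is surjective on homotopy groups and
has $3$-connective fiber.
\item[(b)] The map $A'\to A'\sh$ factors through $A''$ as a map of filtered
$A'$-modules.
\end{enumerate}
\end{lemma}

\begin{proof}
The fiber of $\unit[\eta^{-1}]_{(2)}\to\HW$ is $3$-connective by
\eqref{eq:BH}, hence so are its slices. By (S2), the homotopy of $\gr^0A'$
is $\bbF_2$ in degrees $0$ and $2$ and is zero otherwise. So the map of
effective spectra
\[
 H\bbF_2\oplus\Sigma^2H\bbF_2\to s_0\unit[\eta^{-1}]\to s_0\HW
\]
is an equivalence on sections over every field, and is therefore an
equivalence. This proves (a).

Truncating each $s_n\HW$ in the $n$-effective homotopy $t$-structure gives a
map of graded $E_\infty$ rings $\gr A'\to H$, where
$H_n=(\Sigma^{n,n}H\bbF_2)(F)$. By adjunction, $H$ is a filtered
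$A'$-algebra with null transition maps. By (S2), the fiber of $A'\to A''$ is
equivalent as an $A'$-module to the graded $H$-module $\tau_{\geq1}H$. Its
map to its own shift is therefore canonically null, which proves (b).
\end{proof}

\begin{lemma}\label{lem:real}
Suppose $\vcd_2(F)\leq3$. The signature maps $I^n\to C(X,2^n\bbZ_{(2)})$ and
$k^M_n(F)\to C(X,\bbF_2)$ are surjective for $n\geq3$ and bijective for
$n\geq4$. Moreover $\lim_n\fib(A^n\to G^n)=0$.
\end{lemma}

\begin{proof}
If $F$ is not formally real, then $\cd_2(F)\leq3$ and $I^4=0$. Otherwise
$I^4(F(\sqrt{-1}))=0$ implies that $I^4=2I^3$ and that $I^4$ is torsion free
\cite[\S35]{EKM}. The kernel of the signature is torsion. Any integer-valued
continuous function on $X$, multiplied by $2^m$ with $m$ large, is the
signature of an element of $I^m$. The first claim follows.

By lemma \ref{lem:HW}(b), the tower $\fib(A'^n\to G'^n)$ now has null
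transition maps for large $n$. The Postnikov layers of $\kw$ are suspensions
of $\HW$, and $f_n$ preserves connectivity. So each homotopy group of the
corresponding tower for $\kw$ is pro-zero. By \eqref{eq:BH} the same holds
for the sphere.
\end{proof}

\section{Fields of virtual cohomological dimension at most 3}

Put $\Lambda=\bbF_2$ if $\rho=0$, and $\Lambda=\bbZ_{(2)}$ if $\rho\neq0$.
Choose an algebraic extension $k$ of $F(\sqrt{-1})$ which is maximal subject
to $k^M_1(F)/\rho\to k_1^M(k)$ being injective. This map is then bijective,
since otherwise we could adjoin the square root of a class outside its
image. Hence $W(F)\to W(k)$ is surjective.

\begin{lemma}\label{lem:E2}
There are $E_2$ maps $\Lambda\to R(F)$ and $\bbF_2\to R(k)$ whose composites
$\Lambda\to R(k)$ are homotopic as $E_2$ maps.
\end{lemma}

\begin{proof}
By the Hopkins-Mahowald theorem, an $E_\infty$ ring with $2=0$ in $\pi_0$
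receives an $E_2$ map from $\bbF_2$ \cite{Mahowald,AB}. This settles the
case $\rho=0$, and in general it gives $\bbF_2\to R(k)$.

The ring $\bbZ_{(2)}$ is the $2$-local $E_2$ Thom spectrum over $\Omega^2Y$,
where $Y=S^3\langle3\rangle$ \cite{Mahowald}. So $E_2$ maps
$\bbZ_{(2)}\to R$ are nullhomotopies of a map $Y\to B^3GL_1R$ \cite{AB}. The
obstructions to lifting $\bbZ_{(2)}\to\bbF_2\to R(k)$ to $R(F)$ lie in
$\tilde H^{i+3}(Y;\pi_i\fib(R(F)\to R(k)))$ for $i\geq1$. The reduced
$2$-local cohomology of $Y$ is concentrated in degrees $4n$ and $4n+1$, so
only $i=4n-3$ and $i=4n-2$ occur. These homotopy groups of the fiber vanish
by theorem \ref{thm:ring}, because $W(F)\to W(k)$ is surjective.
\end{proof}

Fix such maps. All the rings of the previous section become filtered
associative $\Lambda$-algebras, and we get a $\Lambda$-algebra map
$\iota:\bbF_2\to R(k)\to\gr^0A$. In the rest of this section, algebras and
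bimodules are over $\Lambda$.

A $\gr^0A$-module $M$ is an $\bbF_2$-bimodule through $\iota$. Because
$\gr^0A$ is $E_\infty$, each element of $\pi_iM$ gives a bimodule map
$\Sigma^i\bbF_2\to\Sigma^i\gr^0A\to M$. Consequently:
\begin{equation}\label{eq:sum}
 \text{any homogeneous basis of $\pi_*M$ splits $M$ into shifts of $\bbF_2$.}
\end{equation}

We recall the obstruction theory of square-zero extensions
\cite[\S7.4.1]{HA}. For an algebra $S$, filtered or not, let $L_S$ be the
bimodule $\fib(S\otimes_\Lambda S\to S)$. The obstruction to lifting a map
out of $S$ through a square-zero extension by $M$ lies in $[L_S,\Sigma M]$.
The lifts, if any, form a torsor under $[L_S,M]$. If $S$ is filtered and
$S/S^1=\bbF_2$, put
\[
 Q_S=\bbF_2\otimes_SL_S\otimes_S\bbF_2
 =\fib(\bbF_2\otimes_\Lambda\bbF_2\to\bbF_2\otimes_S\bbF_2).
\]
For an $\bbF_2$-bimodule $M$, the passage from filtered to underlying maps
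is
\begin{equation}\label{eq:Q}
 [L_S,M(n)]=[Q_S^0/Q_S^{n+1},M]\longrightarrow[Q^0_S,M]=[L_S^0,M].
\end{equation}
We give $W$ the $I$-adic filtration and write $L=L_W$ and $Q=Q_W$.

\begin{lemma}\label{lem:weight}
Let $n\geq2$ and let $M$ be an $(n-1)$-connective $\bbF_2$-bimodule. Every
filtered map $L\to\Sigma M(n)$ is null on underlying bimodules.
\end{lemma}

\begin{proof}
The homotopy of $\gr^0Q$ is in degree $1$. For $w\geq1$, the homotopy of
$\Sigma\gr^wQ$ is the part of $\Tor^{k^M_*(F)}(\bbF_2,\bbF_2)$ of internal
degree $w$, which lies in degrees at most $w$ by the bar construction. So
$Q^0/Q^{n+1}$ has no homotopy above degree $n-1$. By \eqref{eq:Q}, the
underlying map $Q^0\to\Sigma M$ is zero on homotopy groups.

It now suffices to show that $Q^0$ is a free bimodule. This is clear for
$\Lambda=\bbF_2$. Otherwise $\pi_*(\bbF_2\otimes_\Lambda\bbF_2)$ is exterior
on one class, which maps to $\rho\neq0$ in $\Tor_1^W(\bbF_2,\bbF_2)=I/I^2$.
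It is thus a Hopf subalgebra of the connected Hopf algebra
$\Tor^W_*(\bbF_2,\bbF_2)$. By the Milnor-Moore theorem the latter is free
over it, on a basis containing $1$. Hence $\pi_*Q^0$ is free, and so is
$Q^0$.
\end{proof}

\begin{proposition}\label{prop:three}
There are filtered algebra maps $s:W\to A/A^3$ and $y:W\to G$, inducing the
projection and the signature on $\pi_0$, such that $fs$ and $y$ are
homotopic as filtered maps to $G/G^2$.
\end{proposition}

\begin{proof}
For an $\bbF_2$-bimodule $M$ put $H^0(M)=[\bbF_2,M]$. Since $\gr A$ is
$E_\infty$, the ring $\bigoplus_nH^0(\gr^nA)$ is an algebra over
$\pi_0\gr A=k^M_*(F)$.

We first work modulo $A^2$. Suppose $\Lambda=\bbZ_{(2)}$. Then
$L_{\bbF_2}=\Sigma\bbF_2$, so a square-zero extension of $\bbF_2$ by $M$ is
classified by an element of $H^0(M)$, whose image in $\pi_0M$ represents
$2$. For $W/I^2$ this element is $\rho$. Let $\gamma\in H^0(\gr^1A)$
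classify the pullback of $A^0/A^2$ along $\iota$. It vanishes over $k$,
where $\iota$ lifts to $R(k)$. Write $A_k$ for $A$ formed over $k$. By (S1)
and the choice of $k$,
\[
 \gr^0A\xrightarrow{\rho}\gr^1A\to\gr^1A_k
\]
is a cofiber sequence. Hence $\gamma=\rho v$ for some $v\in H^0(\gr^0A)$,
and $v$ maps to $1\in\pi_0\gr^0A$. If $\Lambda=\bbF_2$, both extensions are
trivial and we put $v=\iota$. In either case the bimodule map
$k_1^M(F)\to\gr^1A$ given by $a\mapsto av$ carries the first extension to
the second. It defines a filtered map $W/I^2\to A/A^2$ which is the identity
on $\pi_0$.

Next choose $V\subset I$ lifting a basis of $k_1^M(F)/\rho$. Let $P$ be the
free $\Lambda$-algebra on $V$, filtered by the powers of $(2,V)$. Then
$P/P^2=W/I^2$, and $P\to W/I^3$ is surjective. The algebra $P$ is the tensor
product of the $2$-adically filtered ring $\Lambda_\bullet$ with a free
algebra on generators of level $1$. So $\bbF_2$ has a free resolution over
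$P$ with generators of level at most $2$, and $Q_P^w=0$ for $w\geq3$. By
\eqref{eq:Q}, for $n\geq2$ the filtered lifts of a filtered map $P\to A/A^n$
to $A/A^{n+1}$ are the same as the lifts of its underlying map.

As $P$ is free, we obtain a filtered lift $P\to A/A^3$ inducing the given
map $P\to W/I^3$ on $\pi_0$. On $\gr^2$ it sends $ab$ to $(av)(bv)=abv^2$.
The bimodule map $\gr^2P\to\gr^2A$ therefore factors through $k_2^M(F)$.
Since $W/I^3$ is the pushout of the extension $P/P^3$ along
$\gr^2P\to k^M_2(F)$, we obtain $s$.

To construct $y$ we may assume that $F$ is formally real. The same argument
with $V$ empty lifts $\Lambda_\bullet\to A/A^2$ compatibly to all $A/A^n$.
It then lifts to $A$, because $A$ is the levelwise pullback of $\lim A/A^n$
and $A^0$ over $\lim A^0/A^n$. Let $y$ be the composite
\[
 W\to C(X,\Lambda_\bullet)\to C(X,A)\to G,
\]
where the first map is the signature and the last comes from
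$C(X,F)\subset\calO$. Modulo $G^2$, both $y$ and $fs$ lift $f\iota$, and
both induce $a\mapsto f(a)v$ on $\gr^1$. Their difference lies in
$[Q^0/Q^2,\gr^1G]$ and vanishes on $\gr^1Q=k_1^M(F)$. The boundary map
$\gr^0Q\to\Sigma\gr^1Q$ is the suspended inclusion of $\rho$, so
$Q^0/Q^2=k^M_1(F)/\rho$ is a retract of $\gr^1Q$. Hence the difference is
zero.
\end{proof}

Represent our filtered algebras, and the maps between them, by differential
graded algebras filtered by ideals. Here $W$ is replaced by a cofibrant
model. The homotopy pullback of $y$ and $f$ is the filtered algebra
$B=W\oplus A\oplus\Sigma^{-1}G$, with the mapping cone differential and the
product
\[
 (w,a,g)(w',a',g')=(ww',\ aa',\ \pm y(w)g'+gf(a')).
\]
For $n\geq1$, the ideals $J^n=A^n\oplus\Sigma^{-1}G^{n-1}$ satisfy
$J^mJ^n\subset J^{m+n}$. In particular $B/J^{n+2}\to B/J^n$ is a square-zero
extension for $n\geq2$, and its kernel is a bimodule over $B/J^2$. All
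subquotients inherit the filtration of $B$, and
\[
 \gr^nJ=J^n/J^{n+1}=\gr^nA(n)\oplus\Sigma^{-1}\gr^{n-1}G(n-1).
\]
Let $d:\gr^nJ\to\Sigma\gr^{n+1}J$ be the boundary map. Define $J'$ and $J''$
in the same way from the primed rings.

An \emph{$n$-stage} is a section of the algebra map $B/J^n\to W$.
Equivalently, it is a map $W\to A/A^n$ together with a homotopy to $y$ in
$G/G^{n-1}$. Proposition \ref{prop:three} provides a filtered $3$-stage. We
fix its truncation to a $2$-stage from now on. Then $d$ is a map of
$W$-bimodules, and $W$ acts on $\gr^nJ$ through $\iota$, so \eqref{eq:sum}
applies to $\gr^nJ$.

\begin{proposition}\label{prop:four}
On underlying algebras, the $2$-stage extends to a $4$-stage.
\end{proposition}

\begin{proof}
Let $o\in[L,\Sigma J^3/J^5]$ be the obstruction to extending the filtered
$3$-stage to a filtered $5$-stage, and let $\bar o$ be its image in
$[L,\Sigma\gr^3J]$. The obstruction to extending the $2$-stage to a
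$4$-stage is the image of $\bar o$ in $[L,\Sigma J^2/J^4]$. We must show
that the underlying class of $\bar o$ is in the image of $d$.

The formula defining $J^3/J^5$ makes sense for any map from a filtered
$A'$-bimodule to a filtered $G'$-bimodule. Applying it to lemma
\ref{lem:HW}(b), we find that the natural map of filtered $W$-bimodules
\[
 J'^3/J'^5\to(J'^2/J'^4)\sh
\]
factors through $J''^3/J''^5$. The image of $o$ there is zero, since $A''=W$
and the induced $3$-stage is a truncation of the identity. Hence the image
of $\bar o$ in $[L,\Sigma\gr^3J'\sh]$ equals $d\alpha'$ for some
$\alpha'\in[L,\gr^2J'\sh]$.

By lemma \ref{lem:HW}(a) and \eqref{eq:sum}, the filtered bimodule map
$\gr^2J\to\gr^2J'$ is split surjective. Lift $\alpha'$ to
$\alpha\in[L,\gr^2J\sh]$. Then $\bar o-d\alpha$ lifts to a map from $L$ to
the suspension of
\[
 \fib(\gr^3J\to\gr^3J')\sh=M_1(4)\oplus M_2(3),
\]
where $M_1=\fib(\gr^3A\to\gr^3A')$ and
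$M_2=\Sigma^{-1}\fib(\gr^2G\to\gr^2G')$. By lemma \ref{lem:HW}(a), $M_1$ is
$3$-connective and $M_2$ is $2$-connective. Lemma \ref{lem:weight} shows
that $\bar o=d\alpha$ on underlying bimodules.
\end{proof}

So far $F$ has been arbitrary. The hypothesis on $F$ removes the remaining
obstructions.

\begin{theorem}\label{thm:main}
If $\vcd_2(F)\leq3$, there are equivalences of ring spectra
$R(F)\simeq D(W)$ and $\hat R(F)\simeq D(\hat W)$.
\end{theorem}

\begin{proof}
We work with underlying objects. The complex $(\pi_*\gr^\bullet J,d)$ is the
mapping cone of $f$ on slice $E_1$ pages. By (S1), the map on $E_2$ pages is
$k_n^M(F)\to C(X,\bbF_2)$ tensored with a fixed vector space. Lemma
\ref{lem:real} shows that the complex is exact at $\gr^nJ$ for $n\geq4$.

Suppose given an $n$-stage with $n\geq4$. We claim that
\begin{equation}\label{eq:exact}
 [L,\gr^{n-1}J]\xrightarrow{d}[L,\Sigma\gr^nJ]
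 \xrightarrow{d}[L,\Sigma^2\gr^{n+1}J]
\end{equation}
is exact. It is a complex because the stage makes $J^{n-1}/J^{n+2}$ a
$W$-bimodule. Use \eqref{eq:sum} to write $\gr^mJ=Z_m\oplus O_m$, where
$\pi_*Z_m$ is the group of cycles. The component $O_{n-1}\to\Sigma Z_n$ of
$d$ is an isomorphism on homotopy groups, hence an equivalence. The map
$O_n\to\Sigma\gr^{n+1}J$ is injective on homotopy groups, hence split
injective by \eqref{eq:sum}. Given a cycle in \eqref{eq:exact}, we can
therefore subtract a boundary to remove its $Z_n$ component, and the
remaining cycle is zero. This proves the claim.

The obstruction to extending the $n$-stage by two steps lies in
$[L,\Sigma J^n/J^{n+2}]$. Its image in $[L,\Sigma\gr^nJ]$ is thus a cycle,
and so a boundary. Its further image in $[L,\Sigma J^{n-1}/J^{n+1}]$
therefore vanishes. This says that the truncation of our stage to an
$(n-1)$-stage extends to an $(n+1)$-stage.

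Starting from proposition \ref{prop:four}, induction gives a compatible
system of stages. The tower $J^n$ is interleaved with $\fib(A^n\to G^n)$, so
its limit vanishes by lemma \ref{lem:real}. We obtain a section $W\to B$,
and hence a map of ring spectra $W\to R$. On $\pi_0$ it is a ring
endomorphism of $W$ which is the identity modulo $I^2$ and preserves
signatures. It is thus the identity on each $I^n/I^{n+1}$ and, by lemma
\ref{lem:real}, on $I^4$. So it is bijective, and proposition
\ref{prop:criterion} applies.
\end{proof}

\begin{corollary}
Suppose $\vcd_2(F)\leq3$, for example $F=\bbQ$.
\begin{enumerate}
\item[(a)] The category of cellular $2$-local $\eta$-inverted motivic
spectra over $F$ is equivalent to the derived category of $D(W)$.
\item[(b)] Toda brackets of any length in $\pi_*R$ and $\pi_*\hat R$ are the
Massey products of $D(W)$ and $D(\hat W)$. For example, up to sign,
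\begin{align*}
 \langle8,\eps_1,\eps_n\rangle&\ni9\eps_{n+1},\\
 \langle a,9^n-1,\eps_n\rangle&\ni a\beta^n&&\text{if }8na=0,\\
 \langle\eps_m,9^n-1,\eps_n\rangle&\ni\frac{9^{m+n}-1}{9^m-1}\,\eps_{m+n}
 &&\text{if }n/m\in\bbZ_{(2)}.
\end{align*}
\item[(c)] The ring spectrum $R$ is equivalent to its homotopy ring if and
only if $8=0$ in $W$. This holds in particular if $\cd_2(F)\leq2$.
\end{enumerate}
\end{corollary}

\begin{proof}
The sphere is a compact generator of the category in (a), with endomorphism
ring $R$. The examples in (b) follow from $d\beta^n=(9^n-1)\eps_n$ and
$\beta^m\eps_n=9^m\eps_{m+n}$. If $8=0$, the differential of $D(W)$
vanishes. If $8\neq0$, the indeterminacy of $\langle8,\eps_1,\eps_1\rangle$
lies in $I\eps_2$, so this bracket does not contain zero.
\end{proof}

\section{Fields of cohomological dimension 4}

In this section all algebras and bimodules are over the sphere spectrum
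$\bbS$.

\begin{lemma}\label{lem:space}
There is a locally compact, totally disconnected Hausdorff space $U$ with a
sheaf cohomology class $x\in H^1(U;\bbF_2)$ such that $x^4\neq0$.
\end{lemma}

\begin{proof}
Triangulate $\bbR P^4$ with vertices $0,\dots,r$. Let $P_i$ be a discrete
set of cardinality $\aleph_i$, with an ultrafilter all of whose members have
cardinality $\aleph_i$. In the product of the one-point compactifications
$P_i\cup\{\infty\}$, let $U$ be the set of points whose finite coordinates
are indexed by a nonempty simplex. Adding the point $(\infty,\dots,\infty)$
makes $U$ closed, so $U$ is locally compact.

For a simplex $\sigma$, let $U_\sigma$ be the open set on which the
coordinates in $\sigma$ are finite. It is a disjoint union of profinite
sets, hence acyclic. So the \v Cech complex
$\prod_\sigma C(U_\sigma,\bbF_2)$ computes $H^*(U;\bbF_2)$. The constant
functions form the simplicial cochain algebra of $\bbR P^4$, and it suffices
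to construct a chain retraction onto them.

Given $h\in C(U_\sigma,\bbF_2)$, set the coordinates outside $\sigma$ to
$\infty$ and take ultralimits over those in $\sigma$, smallest index first.
We check that this commutes with restriction to $U_{\sigma\cup\{j\}}$. Fix
the coordinates of index greater than $j$. For each value of the coordinates
of index less than $j$, changing the $j$th coordinate from $\infty$ to $p$
changes $h$ for only finitely many $p\in P_j$. The union of these finite
sets has cardinality less than $\aleph_j$, so it does not affect the
ultralimit over $P_j$.
\end{proof}

Let $\kappa$ be the number of compact open subsets of $U$. Choose an
algebraically closed field $\Omega$ of characteristic $0$ and cardinality
greater than $\kappa$. Let $C_2$ act on
\[
 K=\Omega((t_1))((t_2))((t_3))((t_4))
\]
by $t_4\mapsto-t_4$. The ring $S=W(K)$ is the exterior $\bbF_2$-algebra on
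the classes $b_i=\langle t_i\rangle-1$, and $C_2$ acts trivially on it. Give
each $b_i$ internal degree $1$, and form the graded ring
\[
 E=\bbF_2\oplus C_c(U,S_{>0}).
\]
A double cover of $U$ determines a locally constant sheaf of fields $\calK$
with stalk $K$. Let $\calA$ be the ring of global sections of $\calK$ which
equal a constant in $\Omega$ outside a compact set. It has stalk $K$ at the
points of $U$, and stalk $\Omega$ at the extra point of
$U^+=U\cup\{\infty\}$.

\begin{lemma}\label{lem:field}
For every double cover there is a field $\overline{\bbQ}\subset F\subset\calA$
with $\cd_2(F)=4$ such that evaluation at the stalks gives $W(F)\cong E$.
\end{lemma}

\begin{proof}
Let $F_0\subset\calA$ be a subfield of cardinality at most $\kappa$. The
values of its elements generate a subfield $K_0\subset K$ of cardinality at
most $\kappa$. Over any such subfield, $\Omega$ contains infinitely many
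independent transcendentals. An element of $\calA$ is a unit if it is
nonzero in every stalk. We may therefore enlarge $F_0$ inside $\calA$ in
three ways.
\begin{enumerate}
\item If an element of $F_0$ is a square in $\calA$, adjoin a square root.
\item If $a\in\calA^\times$, adjoin $a\omega^2$, with $\omega\in\Omega$
transcendental over $K_0$ and the values of $a$.
\item If $Y$ is a geometrically integral $F_0$-variety which is rational
over every stalk, pass to $F_0(Y)$.
\end{enumerate}
For the third we may take $Y$ affine. Choose a finite clopen partition of
$U^+$, with the cover trivialized on the pieces not containing $\infty$,
such that the coefficients of the equations of $Y$ are constant on each
piece. On each piece choose a point of $Y$ that is generic over $K_0$,
taking its coordinates in $\Omega$ on the piece containing $\infty$ and in
$K$ otherwise. These points define $F_0(Y)\to\calA$.

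Start from $\overline{\bbQ}\subset\Omega$ and iterate. We obtain a field $F$
of cardinality at most $\kappa$ with
$F^\times/2=\calA^\times/2=C_c(U,K^\times/2)$, over which every variety as
in the third step has a point. Apply this to Weil restrictions of quadrics.
A form of dimension at least $3$ over a finite extension of $F$ is then
isotropic as soon as it is isotropic over all stalks.

Since $K$ is a $C_4$ field, every $5$-fold Pfister form over every finite
extension of $F$ is hyperbolic. Thus $\cd_2(F)\leq4$ and $I^5=0$. The graded
ring $E$ is presented by its degree one part and the relations $a^2=0$, and
$ab=0$ for $a$ and $b$ with disjoint supports. These relations hold in
$k^M_*(F)$, by the case of conics. So the surjection $k_*^M(F)\to E$ is
bijective. It follows that $W(F)\cong E$ and $\cd_2(F)=4$.
\end{proof}

\begin{lemma}\label{lem:Tor}
Let $E\to S$ be evaluation at a point of $U$. For $j\geq1$, the group
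$\Tor_j^E(S,S)$ is concentrated in internal degree $j$.
\end{lemma}

\begin{proof}
By passing to a filtered colimit, we may replace $E$ by a fiber product over
$\bbF_2$ of finitely many copies of $S$, with $E\to S$ a projection. The
maximal ideal is $S_{>0}\oplus N$, where $N$ is the kernel, and
$\Tor^E_j(S,S)=\Tor^E_{j-1}(N,S)$. The inclusion $S_{>0}\to S$ factors
through $E$, and $NS_{>0}=0$. So it induces zero on $\Tor^E_{j-1}(N,-)$.
Hence our group injects into $\Tor_{j-1}^E(N,\bbF_2)$, which is a summand of
$\Tor^E_j(\bbF_2,\bbF_2)$. Finally, $E$ is a polynomial ring modulo
quadratic monomials, so it is Koszul \cite{Froberg}.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $F$ and $F'$ be the fields of lemma \ref{lem:field} for the double cover
with class $x$ and for the trivial double cover. They have $\cd_2=4$ and
Witt ring $E$, so that $R=\hat R$ over both. As ring spectra,
$R(F')\simeq D(E)$ but $R(F)\not\simeq D(E)$.
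\end{theorem}

\begin{proof}
By proposition \ref{prop:criterion}, we must show that there is a splitting
over $F'$ and none over $F$.

Suppose there is a splitting over $F$. We may assume it is the identity on
$\pi_0$. Regard $S$ and $E$ as constant sheaves on $U$, with the evaluation
map $E\to S$. The sheaf of ring spectra $\calL=\tau_{\leq4}\kw(\calK)$ is a
square-zero extension of $S$ by $\Sigma^4S$. It is classified by a map of
sheaves of bimodules $c:L_S\to\Sigma^5S$, where $L_S=\fib(S\otimes S\to S)$.
Let $c_{-2}$ be the homogeneous component of $c$ that lowers internal degree
by $2$.

\emph{The splitting forces $c_{-2}=0$.} It lifts $E\to S$ to $\calL$, so $c$
factors through the sheaf of graded bimodules
$\calN=\fib(S\otimes_ES\to S)$. The algebra $S$ is self-dual, with socle in
internal degree $4$. Hence a bimodule map $\calN\to\Sigma^5S$ lowering
internal degree by $2$ is the same as a map of sheaves of $\bbF_2$-modules
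\[
 (\calN\otimes_{S\otimes S}S)_6\to\Sigma^5\bbF_2 ,
\]
where the subscript denotes internal degree. By lemma \ref{lem:Tor}, each
stalk of $\pi_j\calN$ is a sum of copies of $\bbF_2$ in internal degree $j$.
Moreover $S=\bbF_2\otimes(\bbS[b]/b^2)^{\otimes4}$, so
\[
 \bbF_2\otimes_{S\otimes S}S\simeq
 \THH(\bbF_2)\otimes_{\bbF_2}(\bbF_2\otimes_S\bbF_2),
\]
which is $i$-connective in internal degree $i$. Thus
$(\calN\otimes_{S\otimes S}S)_6$ is $6$-connective, and the map is null.

\emph{The class $c_{-2}$ is nonzero.} Put
$\calG=\tau_{\leq4}(s_0\kw)(\calK)$. Over any field, the sections of
$s_0\kw$ form a sum of Eilenberg-Mac\,Lane spectra with homotopy ring
$\bbF_2[u]$, where $|u|=2$ \cite[Theorem 2.10]{OR}. The inclusion
$\Omega\subset\calK$ therefore identifies $\calG$ with a constant sheaf, and
additively
\[
 \pi_0\Gamma(U,\calG)=H^0(U)\oplus H^2(U)u\oplus H^4(U)u^2 .
\]
The ring map $\calL\to\calG$ induces a map $S\to\tau_{\leq2}\calG$. We claim
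that it sends $b_4$ to $x^2u$.

Indeed, $\tau_{\leq2}\calG=(s_0\HW)(\calK)$ is the cofiber of
$(f_1\HW)(\calK)\to S$. So on $S_{>0}$ our map is the $k$-invariant of
$(f_1\HW)(\calK)$. By (S2) it is pulled back from the $k$-invariant of
$(\Sigma^{1,1}H\bbF_2)(\calK)$, which is the class of the exact sequence
\[
 0\to\mu_2\to\calK^\times\xrightarrow{2}\calK^\times\to\calK^\times/2\to0 .
\]
The first boundary of the section $[t_4]$ is the image of
$x\in H^1(U;\mu_2)$ in $H^1(U;\calK^{\times2})$, since the monodromy
multiplies $t_4$ by $-1$. On this image the second boundary is the Bockstein
for $\mu_4$, which sends $x$ to $x^2$. This proves the claim. Thus $b_4$ has
lifts to $\pi_0\Gamma(U,\calG)$, and every lift has square $x^4u^2\neq0$.

Let $T$ be obtained from the free ring spectrum on a class $b$ of homotopical
degree $0$ by attaching a $1$-cell along $b^2$. Its two cells have internal
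degrees $1$ and $2$. Map $T$ to $S$ by $b\mapsto b_4$. The obstruction to
lifting $T\to\tau_{\leq2}\calG$ to $\calG$ is obtained from $c$ by
restricting to $T$ and applying the map
$S=\pi_4\calL\to\pi_4\calG=\bbF_2$. This map is $S$-linear, so it preserves
internal degree. The obstruction lies in $H^5(U)\oplus H^4(U)$, with one
summand for each cell. Its first component vanishes because $b_4$ lifts, and
its second is the image of $c_{-2}$. No lift of $b_4$ has square zero, so
$c_{-2}\neq0$. This contradiction shows that there is no splitting over $F$.

\emph{There is a splitting over $F'$.} By theorem \ref{thm:ring}, the ring
$R_0=R(\overline{\bbQ})$ does not change under extension of algebraically
closed fields. So $R(K)\to R(\overline K)$ makes $R(K)$ an augmented
$E_\infty$ algebra over $R_0$. Let $N$ be its augmentation ideal. Extend
$F'\to\calA$ to $\overline{F'}\to C(U^+,\overline K)$ by successively
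adjoining roots. We get a ring map
\[
 R(F')\to R(\calA)\times_{C(U^+,R_0)}R_0=R_0\oplus C_c(U,N),
\]
which is an equivalence by theorem \ref{thm:ring} and lemma \ref{lem:field}.

Theorem \ref{thm:main} for the fields $\Omega(t_i)$ gives maps
$BC_2\to BGL_1R(K)$ realizing the units $\langle t_i\rangle$. Multiply these
four maps and divide the result by its image under the augmentation. This
gives a map of augmented associative $R_0$-algebras
$R_0\otimes\bbS[C_2^4]\to R(K)$, which is an equivalence by theorem
\ref{thm:ring}. Hence $R(F')\simeq R_0\otimes E_\bbS$, where
$E_\bbS=\bbS\oplus C_c(U,\fib(\bbS[C_2^4]\to\bbS))$. A ring map
$\bbF_2\to R_0$ now gives the splitting
$E=\bbF_2\otimes E_\bbS\to R(F')$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} M.~Andrews and H.~Miller, \emph{Inverting the Hopf map},
J. Topol. 10 (2017).

\bibitem{AB} O.~Antol\'in-Camarena and T.~Barthel, \emph{A simple universal
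property of Thom ring spectra}, J. Topol. 12 (2019).

\bibitem{Aoki} K.~Aoki, \emph{On cohomology of locally profinite sets},
arXiv:2411.05995.

\bibitem{Bachmann} T.~Bachmann, \emph{The generalized slices of Hermitian
$K$-theory}, J. Topol. 10 (2017), arXiv:1610.01346.

\bibitem{BH} T.~Bachmann and M.~J. Hopkins, \emph{$\eta$-periodic motivic
stable homotopy theory over fields}, arXiv:2005.06778.

\bibitem{Bousfield} A.~K. Bousfield, \emph{Homotopy spectral sequences and
obstructions}, Israel J. Math. 66 (1989).

\bibitem{EKM} R.~Elman, N.~Karpenko and A.~Merkurjev, \emph{The algebraic
and geometric theory of quadratic forms}, Amer. Math. Soc., 2008.

\bibitem{Froberg} R.~Fr\"oberg, \emph{Determination of a class of Poincar\'e
series}, Math. Scand. 37 (1975).

\bibitem{GI} B.~J. Guillou and D.~C. Isaksen, \emph{The $\eta$-local motivic
sphere}, J. Pure Appl. Algebra 219 (2015).

\bibitem{GIR} B.~J. Guillou and D.~C. Isaksen, \emph{The $\eta$-inverted
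$\bbR$-motivic sphere}, Algebr. Geom. Topol. 16 (2016).

\bibitem{GRSO} J.~J. Guti\'errez, O.~R\"ondigs, M.~Spitzweck and P.~A.
{\O}stv{\ae}r, \emph{Motivic slices and coloured operads}, J. Topol. 5
(2012).

\bibitem{HLN} F.~Hebestreit, M.~Land and T.~Nikolaus, \emph{On the homotopy
type of $L$-spectra of the integers}, J. Topol. 14 (2021).

\bibitem{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{Mahowald} M.~Mahowald, \emph{Ring spectra which are Thom
complexes}, Duke Math. J. 46 (1979).

\bibitem{OR} K.~Ormsby and O.~R\"ondigs, \emph{The homotopy groups of the
$\eta$-periodic motivic sphere spectrum}, Pacific J. Math. 306 (2020),
arXiv:1906.11670.

\bibitem{ORO} K.~Ormsby, O.~R\"ondigs and P.~A. {\O}stv{\ae}r,
\emph{Vanishing in stable motivic homotopy sheaves}, Forum Math. Sigma 6
(2018), arXiv:1704.04744.

\bibitem{Wilson} G.~M. Wilson, \emph{The eta-inverted sphere over the
rationals}, Algebr. Geom. Topol. 18 (2018), arXiv:1708.06523.

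\end{thebibliography}

\end{document}
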